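# Coinduction without quotients: exact criteria for fibrational coinduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghani, Johann and Fumex, extending work of Hermida and Jacobs, give a sound coinduction rule for every functor with a final coalgebra, provided the logic has quotients. We prove soundness under a strictly weaker hypothesis, with no assumption on the functor. Under standard completeness assumptions we then find the exact condition: all indexed coinduction rules are sound if and only if equality preserves limits of chains. For logics satisfying Frobenius reciprocity this gives a converse to the Hermida–Jacobs theorem: sound coinduction forces quotients to exist. Without Frobenius it does not, as the fibration of containers shows. Over sets and indexed sets, with proof-irrelevant equality, we decide soundness for each individual functor by comparing one ordinal attached to the functor with one cardinal attached to the logic.

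## 1. Introduction

### 1.1 Setting

Categories are locally small, fibrations are cloven, and we use the axiom of choice.

Let $E:\mathcal B\to\mathcal R$ and $F:\mathcal B\to\mathcal B$ be functors. A **rule** for $F$ is a functor $G:\mathcal R\to\mathcal R$ with a natural isomorphism $\theta:GE\to EF$. It induces a functor from $F$-coalgebras to $G$-coalgebras,
$$\widetilde E(Y,y)=(EY,\ \theta_Y^{-1}\circ Ey).$$
The rule is **sound** if $\widetilde E$ sends the final $F$-coalgebra $(Z,\zeta)$ to a final $G$-coalgebra. Whenever we speak of soundness, $F$ is assumed to have a final coalgebra. If $E$ is a section of $p:\mathcal R\to\mathcal B$, a **lifting** of $F$ is a rule with $pG=Fp$ and $\theta$ vertical. Thus our liftings are always equality-preserving.

A **logic** is a bifibration $U:\mathcal E\to\mathcal B$ over a finitely complete base that has fibred terminal objects $KX$ and satisfies the Beck–Chevalley condition for all pullbacks. For a subobject $a:A\rightarrowtail W$, put
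$$T(a)=\Sigma_aKA\in\mathcal E_W .$$
The relations fibration $\mathrm{Rel}(U)$ has fibre $\mathcal E_{X\times X}$ over $X$. It has the section $\mathrm{Eq}\,X=T(\delta_X)$, where $\delta_X$ is the diagonal. We say that the logic

- **has quotients** if $\mathrm{Eq}$ has a left adjoint;
- has **proof-irrelevant equality** if each $\mathrm{Eq}\,X$ is subterminal in its fibre;
- is **Frobenius** if its fibres have binary products and the canonical maps $\Sigma_f(f^*P\times Q)\to P\times\Sigma_fQ$ are invertible.

For $I\in\mathcal B$, two fibrations of $I$-indexed relations are used in [5, §5]. One is $\mathrm{Rel}(U/I)$, where the logic $U/I$ is the change of base of $U$ along $\mathcal B/I\to\mathcal B$. The other is the slice $\mathrm{Rel}(U)/I:\mathrm{Rel}(\mathcal E)/\mathrm{Eq}\,I\to\mathcal B/I$. Both reduce to $\mathrm{Rel}(U)$ when $I=1$.

### 1.2 Previous results

Hermida and Jacobs [7] proved that liftings are sound when quotients exist, and constructed liftings of polynomial functors. Ghani, Johann and Fumex [5, Lemma 3.8 and Theorem 3.10] used the quotient maps $\rho_R:X\to QR$ to give every functor the sound lifting
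$$R\longmapsto (F\rho_R)^*\,\mathrm{Eq}(FQR).\tag{1}$$
They extended this to indexed types, again using quotients [5, §§5, 7]. Melliès and Rolland [11] generalised soundness from fibrations to arbitrary functors with a section that has a left adjoint. In its most general form the result says that every rule is sound if $E$ is a right adjoint; see also [9].

There is a second, classical argument: a rule is sound if the final sequence of $F$ converges and $E$ preserves the limits in it. Final sequences in fibrations are studied in [6]. On many-sorted sets, existence of a final coalgebra implies convergence, but this already fails on graphs [3].

These are sufficient conditions. I know of no earlier converse or exact criterion.

The mere existence of a sound lifting is not the issue, since $EFp$ is always sound. Indeed, if $\gamma:R\to EFX$ lies over $c$ and $u:(X,c)\to(Z,\zeta)$ is the final map, then $E(\zeta^{-1}\circ Fu)\circ\gamma$ is the unique coalgebra morphism. What matters is soundness of all liftings, and in particular of the one with the weakest premise.

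### 1.3 New results

A **chain** is a diagram indexed by $\lambda^{\mathrm{op}}$ for an ordinal $\lambda\ge0$. A poset is **chain-complete** if every such descending chain has a meet; in particular it has a top element. The comma category $R\downarrow E$ has objects $(Y,h:R\to EY)$. Its morphisms $(Y,h)\to(Y',h')$ are the maps $g:Y\to Y'$ with $Eg\circ h=h'$.

**Definition.** A functor $E$ has **approximate quotients** if for each $R$ there are a small chain-complete poset $M$ and a functor $i:M\to R\downarrow E$ such that

1. $i$ has a right adjoint $r$;
2. for $m\le n$, the morphism of $\mathcal B$ underlying $i(m)\to i(n)$ admits pushouts along arbitrary morphisms.

Having a left adjoint is exactly the case in which each $M$ is a single point. So the first theorem contains the soundness theorems based on adjoints.

**Theorem A.** *Let $E:\mathcal B\to\mathcal R$ be any functor with approximate quotients. Then every rule for every endofunctor of $\mathcal B$ is sound.*

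Call a logic **continuous** if $\mathrm{Eq}$ preserves limits of chains.

**Theorem B.** *Let $U$ be a logic whose base is complete, cocomplete, well-powered and co-well-powered.*

1. *If $U$ is continuous, then every rule is sound in $\mathrm{Rel}(U)$, in every $\mathrm{Rel}(U/I)$, and in every $\mathrm{Rel}(U)/I$.*
2. *If the fibres of $U$ are complete, then in each of these fibrations every functor $F$ has a terminal lifting $\check F$. All liftings of $F$ are sound if and only if $\check F$ is. When quotients exist, $\check F$ is the lifting (1).*
3. *Suppose the fibres are complete and $\mathcal B$ is locally presentable with monic coproduct injections. If $\check F$ is sound in $\mathrm{Rel}(U)/I$ for all $I$ and all accessible $F$, then $U$ is continuous. If equality is proof-irrelevant, the case $I=1$ suffices.*

The assumption on $\mathcal B$ in part 3 holds, for example, for all Grothendieck toposes, for posets, and for module categories.

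**Theorem C.** *Let $U$ be a logic with complete fibres over a locally presentable base with monic coproduct injections. If $U$ is Frobenius, then all liftings in $\mathrm{Rel}(U)$ are sound if and only if $U$ has quotients. The Frobenius hypothesis cannot be dropped, even over $\mathbf{Set}$.*

Now let $U$ be a logic over $\mathbf{Set}$. For $P\in\mathcal E_W$ and $A\subseteq W$, write $P\vdash A$ if there is a vertical morphism $P\to T(A)$. Let $\kappa(U)$ be the least limit ordinal $\kappa$ for which there are $W$, $P$ and a descending chain $(A_\alpha)_{\alpha<\kappa}$ of subsets of $W$ with
$$P\vdash A_\alpha\ \text{ for all }\alpha<\kappa,\qquad P\nvdash\textstyle\bigcap_\alpha A_\alpha .\tag{2}$$
Put $\kappa(U)=\infty$ if there is none. Passing to cofinal subchains shows that $\kappa(U)$ is an infinite regular cardinal or $\infty$.

For an endofunctor $F$ of $\mathbf{Set}/I$ with final coalgebra $(Z,\zeta)$, define equivalence relations $\sim_\alpha$ on $Z$, with quotient maps $z_\alpha$, by
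$${\sim_0}=Z\times_IZ,\qquad{\sim_{\alpha+1}}=\ker(Fz_\alpha\circ\zeta),$$
taking intersections at limits. This chain reaches equality (§6). Let $\operatorname{rk}F$ be the first stage at which it does.

**Theorem D.** *Let $U$ be a logic over $\mathbf{Set}$ with complete fibres and proof-irrelevant equality. Let $F$ be any endofunctor of $\mathbf{Set}/I$ with a final coalgebra. Then all liftings of $F$ in $\mathrm{Rel}(U/I)$ are sound if and only if*
$$\operatorname{rk}F<\kappa(U).$$
*Every infinite regular cardinal is $\kappa(U)$ for some such logic, which can be taken to be Frobenius with Boolean fibres.*

## 2. Proof of Theorem A

We use the standard fixed point theorem: a monotone map $\sigma$ on a chain-complete poset has a greatest element $m$ with $m\le\sigma m$. This element is a fixed point, and is reached by transfinite iteration from the top. Applying this theorem to an auxiliary poset, rather than iterating the functor, follows the approach to initial algebras in [1].

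Fix a rule $(G,\theta)$ and a coalgebra $\gamma:R\to GR$. On $\mathcal C=R\downarrow E$ define an endofunctor by
$$\Phi(Y,h)=(FY,\ \theta_Y\circ Gh\circ\gamma),\qquad\Phi g=Fg .$$
A $\Phi$-coalgebra structure on $(Y,h)$ is exactly an $F$-coalgebra structure $y$ on $Y$ for which $h$ is a coalgebra morphism $(R,\gamma)\to\widetilde E(Y,y)$. It determines a coalgebra morphism
$$Eu_y\circ h:(R,\gamma)\to\widetilde E(Z,\zeta),$$
where $u_y$ is the final map. Every coalgebra morphism into $\widetilde E(Z,\zeta)$ arises in this way, with $(Y,y)=(Z,\zeta)$. Two $\Phi$-coalgebras joined by a morphism $g$ determine the same one, because $u_{y'}\circ g=u_y$. It therefore suffices to show that the category of $\Phi$-coalgebras is nonempty and connected.

Take $M$ and $i\dashv r$ as in the definition. The adjunction says:

$(*)$ There is at most one morphism $i(m)\to C$, and there is one exactly when $m\le rC$.

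**Nonempty.** Let $m$ be a fixed point of $r\Phi i$. By $(*)$ there is a coalgebra $i(m)\to\Phi i(m)$.

**Connected.** Let $y:C\to\Phi C$ be any coalgebra. Put $k=rC$ and
$$N=\{n\in M: n\ge k\text{ and }n\ge m\}.$$
This poset is chain-complete. The forgetful functor $\mathcal C\to\mathcal B$ creates pushouts, so for $n\in N$ we can form the pushout $W_n$ of
$$C\longleftarrow i(k)\longrightarrow i(n).$$
Write $v_n:C\to W_n$ for its first leg. If $n\le n'$ there is a morphism $W_n\to W_{n'}$, so $\sigma(n)=r\Phi W_n$ is monotone. The composites
$$i(k)\to C\to\Phi C\to\Phi W_n,\qquad i(m)\to\Phi i(m)\to\Phi i(n)\to\Phi W_n$$
show that $\sigma(n)\in N$.

Let $n$ be a fixed point of $\sigma$. By $(*)$ there is a morphism $i(n)\to\Phi W_n$, and it agrees on $i(k)$ with $\Phi v_n\circ y$. Together they induce a coalgebra structure $W_n\to\Phi W_n$ for which $v_n$ is a coalgebra morphism. The composite $i(m)\to i(n)\to W_n$ is also a coalgebra morphism, by the uniqueness in $(*)$. So every coalgebra is connected to $i(m)$. ∎

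**Remark (induction).** The dual of Theorem A weakens the comprehension hypothesis for induction in [5, 7]. For example, let a predicate on a set $X$ be a downward closed family $P$ of finite subsets containing $\emptyset$, that is, a simplicial complex. Then $KX$ consists of all finite subsets. The subsets $A\subseteq X$ whose finite subsets all lie in $P$ form a poset closed under unions of chains. Taking images makes it reflective in $K\downarrow P$. Hence every truth-preserving lifting gives a sound induction rule. But this poset need not have a greatest element, so $K$ has no right adjoint.

## 3. Continuity is sufficient

In §§3–5 the base is complete, cocomplete, well-powered and co-well-powered. It therefore has (strong epi, mono) factorisations. Its slices inherit these properties, and their factorisations are computed in $\mathcal B$.

A **fibration with equality** is a fibration $p:\mathcal R\to\mathcal B$ with a fully faithful section $E$ that sends monomorphisms to cartesian morphisms. It is **complete** if its fibres have small limits and reindexing preserves them.

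Both notions pass to the slice $\mathcal R/EI\to\mathcal B/I$ with its induced section. Indeed, $p$-cartesian morphisms remain cartesian there, and the fibre over $x:X\to I$ is $\mathcal R_X/x^*EI$.

**Lemma 1.** *Let $U$ be a logic, $g:W\to W'$ a morphism, and $a$, $b$ subobjects of $W$, $W'$.*

1. *$g^*T(b)\cong T(g^{-1}b)$.*
2. *If $ga$ factors through $b$, there is exactly one morphism $T(a)\to T(b)$ over $g$. It is cartesian if $a=g^{-1}b$.*
3. *$(\mathrm{Rel}(U),\mathrm{Eq})$ is a fibration with equality. It is complete if the fibres of $U$ are.*

*Proof.* Part 1 is the Beck–Chevalley condition applied to $K$.

For part 2, morphisms $T(a)\to T(b)$ over $g$ correspond to vertical morphisms
$$KA\to(ga)^*T(b)\cong T((ga)^{-1}b)\cong KA,$$
and there is exactly one. If $a=g^{-1}b$, part 1 supplies a cartesian such morphism.

For part 3, apply part 2 with $g=f\times f$ and the two diagonals. This shows that $\mathrm{Eq}$ is fully faithful, and that $\mathrm{Eq}\,f$ is cartesian when $f$ is monic. Reindexing functors are right adjoints, so they preserve limits. ∎

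### Strong quotients

Let $\mathrm{Quo}(X)$ be a set of representatives of the strong epimorphisms $q:X\to X/q$. Put $q\le q'$ if $q'$ factors through $q$. Let $[f]\in\mathrm{Quo}(X)$ be the strong epi part of $f:X\to Y$. By diagonal fill-in, $f$ factors through $q$ if and only if $q\le[f]$.

If $(l_j:Y\to Y_j)$ is a limit cone, then $f$ factors through the epimorphism $q$ if and only if every $l_jf$ does. Hence
$$[f]=\textstyle\bigwedge_j[l_jf].\tag{3}$$
Applied to products, this shows that $\mathrm{Quo}(X)$ is a complete lattice, and that $\ker\bigwedge_j q_j=\bigcap_j\ker q_j$. Here $\ker f=(f\times f)^{-1}\delta_Y$.

Let $(p,E)$ be a fibration with equality and let $R$ lie over $X$. For $f:X\to Y$, put
$$D_R(f)=\{h:R\to EY\mid ph=f\}.$$
Composition with $Eg$ maps $D_R(f)$ to $D_R(gf)$, bijectively if $g$ is monic. In particular, $D_R$ gives a functor $\mathrm{Quo}(X)\to\mathbf{Set}$, and we have bijections
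$$D_R(f)\cong D_R[f],\qquad h\mapsto\bar h.\tag{4}$$
Under these bijections, composition with $Eg$ becomes the map induced by $[f]\le[gf]$.

In $\mathrm{Rel}(U)$, Lemma 1 gives
$$D_R(f)\cong\mathcal E_{X\times X}(R,\,T(\ker f)).\tag{5}$$
By Lemma 1(2), composition with $\mathrm{Eq}\,g$ becomes composition with the unique vertical map $T(\ker f)\to T(\ker gf)$.

We also need the following description of slices.

**(S)** Let $e:R\to EI$ lie over $x:X\to I$. In $\mathcal B/I$, the strong quotients of $x$ are the $q\le[x]$. For these, $D_{(R,e)}(q)$ is the fibre of $D_R(q)\to D_R[x]$ over $\bar e$.

**Lemma 2.** *For a fibration with equality, the following are equivalent.*

*(a) $E$ preserves limits of chains.*

*(b) For all $R$ over $X$ and all chains $(q_\alpha)$ in $\mathrm{Quo}(X)$, the map $D_R(\bigwedge q_\alpha)\to\lim D_R(q_\alpha)$ is bijective.*

*For $\mathrm{Rel}(U)$ they are also equivalent to:*

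*(c) For all such chains, $T(\bigcap\ker q_\alpha)$ is the limit of the $T(\ker q_\alpha)$ in $\mathcal E_{X\times X}$.*

*Proof.* The functor $E$ preserves a limit $(l_\alpha:Y\to Y_\alpha)$ if and only if $D_R(f)\to\lim D_R(l_\alpha f)$ is bijective for all $R$ and all $f:pR\to Y$. By (3) and (4), this is the map in (b) for $q_\alpha=[l_\alpha f]$. Every chain in $\mathrm{Quo}(X)$ occurs in this way, with $Y_\alpha=X/q_\alpha$. The equivalence with (c) follows from (5). ∎

For the empty chain, (c) always holds, since $T$ sends the top subobject to the terminal object.

Let $M_R$ be the set of pairs $(q,d)$ with $q\in\mathrm{Quo}(X)$ and $d\in D_R(q)$. Order it by $(q,d)\le(q',d')$ if $q\le q'$ and $d$ maps to $d'$. Define $i:M_R\to R\downarrow E$ and $r$ in the opposite direction by
$$i(q,d)=(X/q,\,d),\qquad r(Y,h)=([ph],\,\bar h).$$

**Lemma 3.** *We have $i\dashv r$ and $ri=\mathrm{id}$. If $E$ preserves limits of chains, then $E$ has approximate quotients. If it also preserves binary products, then it has a left adjoint.*

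*Proof.* A morphism $i(q,d)\to(Y,h)$ is a map $g$ with $gq=ph$ and $Eg\circ d=h$. The first equation has at most one solution, and has one exactly when $q\le[ph]$. By (4), the second then holds exactly when $d$ maps to $\bar h$. So $i\dashv r$, and $ri=\mathrm{id}$ is immediate.

Assume Lemma 2(b). Surjectivity gives each chain $(q_\alpha,d_\alpha)$ a lower bound $(\bigwedge q_\alpha,d)$, and injectivity shows that it is the greatest one. So $M_R$ is chain-complete. Since $\mathcal B$ has pushouts, $E$ has approximate quotients.

If $E$ also preserves binary products, then $R\downarrow E$ has them, and $r(i(m)\times i(n))$ is a lower bound of $m$ and $n$. By Zorn's lemma $M_R$ has a minimal element, which is therefore least. The left adjoint $i$ sends it to an initial object of $R\downarrow E$. As this holds for all $R$, the functor $E$ has a left adjoint. ∎

**Proof of Theorem B(1).** By Lemma 3 and Theorem A, it suffices to check that continuity passes to the two indexed fibrations.

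For $\mathrm{Rel}(U)/I$, use (S). Condition (b) passes to fibres for nonempty chains. For the empty chain, $D_{(R,e)}[x]$ is a singleton.

For $\mathrm{Rel}(U/I)$, let $x:X\to I$ and let $v:X\times_IX\rightarrowtail X\times X$ be the inclusion. The predicate that $U/I$ attaches to the kernel of $q\le[x]$ is $T(v^{-1}\ker q)\cong v^*T(\ker q)$. Since $v^*$ preserves limits, condition (c) passes from $U$ to $U/I$. ∎

## 4. The terminal lifting

The following construction is a codensity lifting in the sense of [8, 13], with all the objects $EY$ as tests. Lemma 3 deals with the size of this family.

**Proposition 4.** *In a complete fibration with equality, every $F$ has a lifting $(\check F,\theta)$ with the following property. For each $c:pS\to FpR$, the assignment*
$$\gamma\longmapsto(\gamma_h)_{(Y,h)\in R\downarrow E},\qquad\gamma_h=\theta_Y\circ\check Fh\circ\gamma,$$
*is a bijection from morphisms $S\to\check FR$ over $c$ to families of morphisms $\gamma_h:S\to EFY$ satisfying*
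$$p\gamma_h=F(ph)\circ c,\qquad\gamma_{Eg\circ h}=EFg\circ\gamma_h.\tag{6}$$
*This lifting is terminal: for every lifting $(G,\theta')$ there is a unique vertical natural transformation $\tau:G\to\check F$ with $\theta\circ\tau E=\theta'$.*

*Proof.* Consider the diagram
$$R\downarrow E\to\mathcal R_{FpR},\qquad(Y,h)\mapsto(Fph)^*EFY .$$
Left adjoints are initial functors, so by Lemma 3 limits over $R\downarrow E$ can be computed over the small poset $M_R$. Thus the diagram has a limit $\check FR$, preserved by reindexing.

Let $\pi_h:\check FR\to EFY$ be the limit projection followed by the cartesian morphism. Since $c^*$ preserves the limit, $\gamma\mapsto(\pi_h\gamma)_h$ is a bijection onto the families (6).

For $k:R\to R'$, define $\check Fk$ over $Fpk$ by $\pi_{h'}\circ\check Fk=\pi_{h'k}$. Uniqueness gives functoriality. Since $E$ is fully faithful, $(Y,\mathrm{id})$ is initial in $EY\downarrow E$. So $\theta_Y=\pi_{\mathrm{id}}$ is a vertical isomorphism $\check FEY\to EFY$. By construction $\theta_Y\circ\check Fh=\pi_h$. In particular,
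$$\theta_{Y'}\circ\check FEg=\pi_{Eg}=EFg\circ\theta_Y,$$
so $\theta$ is natural.

Given $(G,\theta')$, any $\tau$ as in the statement must satisfy
$$\theta_Y\circ\check Fh\circ\tau_R=\theta'_Y\circ Gh\tag{7}$$
for all $h:R\to EY$. The right-hand sides form a family (6) with $c=\mathrm{id}$, so (7) defines a unique vertical $\tau_R$. Naturality follows by composing with the projections, and the case $h=\mathrm{id}$ gives $\theta\circ\tau E=\theta'$. ∎

**Proof of Theorem B(2).** Proposition 4 applies to all three fibrations. By (7), a $G$-coalgebra $(R,\gamma)$ and the $\check F$-coalgebra $(R,\tau_R\gamma)$ have the same coalgebra morphisms into $EZ$. So soundness of $\check F$ implies soundness of $G$. If quotients exist, the unit $R\to EQR$ is initial in $R\downarrow E$. The limit is then the value at that object, which is (1). ∎

In this last case the limit exists and is preserved by all functors, without any completeness assumption. So the lifting (1) is terminal in the full generality of [5].

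## 5. Continuity is necessary

Assume now that $\mathcal B$ is locally presentable with monic coproduct injections. These properties pass to slices. Every accessible endofunctor of $\mathcal B$ has a final coalgebra: its category of coalgebras is cocomplete and accessible, hence locally presentable, hence complete [2, Theorem 2.72 and Corollary 2.47].

The next lemma realises an arbitrary fixed point problem on $\mathrm{Quo}(X)$ as an instance of coinduction.

**Lemma 5.** *Let $(p,E)$ be a complete fibration with equality in which $\check F$ is sound for every accessible $F$. Let $R$ lie over $X$ and write $D=D_R$. Let $\Psi$ be a monotone map on $\mathrm{Quo}(X)$ with greatest fixed point $t$, and let $\psi_q:D(q)\to D(\Psi q)$ be natural in $q$. Then $\psi_t:D(t)\to D(t)$ has exactly one fixed point.*

*Proof.* Define
$$FY=\coprod_{f:X\to Y}X/\Psi[f],$$
with injections $\iota_f$. For $g:Y\to Y'$, let $Fg\circ\iota_f$ be the canonical map $X/\Psi[f]\to X/\Psi[gf]$ followed by $\iota_{gf}$.

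This is the pointwise left Kan extension of $q\mapsto X/\Psi q$ along $q\mapsto X/q$. Indeed, the comma category over $Y$ is the disjoint union, over $f:X\to Y$, of the posets $\{q:q\le[f]\}$, each of which has a top element. Therefore
$$FY\cong\int^{q}\mathcal B(X/q,Y)\cdot X/\Psi q .$$
There is only a set of objects $X/q$, and each is presentable. So $F$ is accessible and has a final coalgebra $(Z,\zeta)$.

Put $c=\iota_{\mathrm{id}}\circ\Psi[\mathrm{id}]:X\to FX$. For every $f:X\to Y$,
$$Ff\circ c=\iota_f\circ\Psi[f].\tag{8}$$
For $h:R\to EY$ over $f$, put $\gamma_h=E\iota_f\circ\psi_{[f]}(\bar h)$. By (8), (4) and naturality of $\psi$, this family satisfies (6). It therefore defines a coalgebra $\gamma:R\to\check FR$ over $c$.

Let $u:(X,c)\to(Z,\zeta)$ be the final map. By (8), $\zeta u=\iota_u\circ\Psi[u]$. Since $\zeta$ is invertible and $\iota_u$ is monic, $[u]=\Psi[u]$, and so $[u]\le t$. Also by (8), $Ft\circ c=\iota_t\circ t$. Thus $t$ is a coalgebra morphism $(X,c)\to(X/t,\iota_t)$, and $u$ factors through it. Hence $[u]=t$. Write $u=mt$ with $m$ monic. Then $\zeta m=\iota_u$, because $t$ is epic.

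A coalgebra morphism $(R,\gamma)\to\widetilde E(Z,\zeta)$ is a map $h:R\to EZ$ with $E\zeta\circ h=\gamma_h$. Applying $p$ shows that it lies over $u$. The maps over $u$ are uniquely of the form $h=Em\circ d$ with $d\in D(t)$, and for these the equation reads
$$E\iota_u\circ d=E\iota_u\circ\psi_t(d).$$
As $E\iota_u$ is cartesian, this is equivalent to $d=\psi_t(d)$. Soundness gives exactly one solution. ∎

The next argument adapts the classical converses to fixed point theorems due to Davis [4] and Markowsky [10]. Step 3 is modelled on the ultrametric converse of Priess-Crampe [12].

**Proof of Theorem B(3).** We verify Lemma 2(b). Empty chains were dealt with after Lemma 2, and chains with a last element are trivial. So let $(q_\alpha)_{\alpha<\lambda}$ have limit length, with meet $q_\lambda$.

Replace $q_\alpha$ by $\bigwedge_{\beta<\alpha}q_\beta$. The old chain reappears at the successor ordinals, so neither the meet nor $\lim D_R(q_\alpha)$ changes. We may thus assume that $q_0=\top$ and that $q_\alpha=\bigwedge_{\beta<\alpha}q_\beta$ at limits.

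Write $D_\alpha=D_R(q_\alpha)$ for $\alpha\le\lambda$, and write $x|_\beta$ for the image of $x\in D_\alpha$ in $D_\beta$ when $\beta\le\alpha$. Put $\alpha^+=\min(\alpha+1,\lambda)$.

Each $q\in\mathrm{Quo}(X)$ has a largest index $\ell(q)\le\lambda$ with $q\le q_{\ell(q)}$. Define the monotone map $\Psi q=q_{\ell(q)^+}$. If $q\le\Psi q$, then maximality forces $\ell(q)=\lambda$. Also $\Psi q_\lambda=q_\lambda$. So $q_\lambda$ is the greatest fixed point of $\Psi$.

Suppose maps $\psi_\alpha:D_\alpha\to D_{\alpha^+}$, for $\alpha\le\lambda$, satisfy
$$\psi_\alpha(x)|_{\beta+1}=\psi_\beta(x|_\beta)\qquad(\beta<\alpha\le\lambda).\tag{9}$$
Then the composites $D_R(q)\to D_{\ell(q)}\to D_R(\Psi q)$ are natural in $q$. By Lemma 5, **$\psi_\lambda$ has exactly one fixed point.**

Fix a compatible family $(d_\alpha)\in\lim_{\alpha<\lambda}D_\alpha$. We must show that it comes from exactly one element of $D_\lambda$.

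*Step 1: $D_\lambda$ is nonempty.* Otherwise, let $\psi_\alpha$ be constant with value $d_{\alpha+1}$ for $\alpha<\lambda$, and let $\psi_\lambda$ be the empty map. These satisfy (9), but $\psi_\lambda$ has no fixed point.

If equality is proof-irrelevant, every $D_\alpha$ has at most one element. The proof is then finished, using only $I=1$.

*Step 2: for each $\beta<\lambda$ there is $a_\beta\in D_\lambda$ with $a_\beta|_\beta=d_\beta$.* The argument up to Step 1 applies to any chain of limit length in any fibration satisfying the hypothesis of Lemma 5. Apply it in $\mathrm{Rel}(U)/I$ with $I=X/q_\beta$, to the object $(R,d_\beta)$, the chain $(q_\alpha)_{\beta\le\alpha<\lambda}$, and the family $(d_\alpha)_{\beta\le\alpha<\lambda}$. By (S), the conclusion is that the fibre of $D_\lambda\to D_\beta$ over $d_\beta$ is nonempty.

*Step 3: existence and uniqueness.* Call $x\in D_\alpha$ *good* if $x|_\beta=d_\beta$ for all $\beta\le\alpha$ with $\beta<\lambda$. Otherwise, let $b(x)$ be the least $\beta$ at which this fails. Define
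$$\psi_\alpha(x)=\begin{cases}a_{b(x)}|_{\alpha^+}&\text{if }x\text{ is not good},\\ d_{\alpha+1}&\text{if }x\text{ is good and }\alpha<\lambda,\\ x&\text{if }x\text{ is good and }\alpha=\lambda.\end{cases}$$
We check (9).

- If $x|_\beta$ is not good, then $b(x)=b(x|_\beta)$, and both sides equal $a_{b(x)}|_{\beta+1}$.
- If $x|_\beta$ is good, the right side is $d_{\beta+1}$. So is the left side, because either $x$ is good or $b(x)\ge\beta+1$.

If $x\in D_\lambda$ is not good, then $\psi_\lambda(x)|_{b(x)}=d_{b(x)}\ne x|_{b(x)}$. So the fixed points of $\psi_\lambda$ are precisely the good elements of $D_\lambda$. There is therefore exactly one good element, as required. ∎

**Proof of Theorem C.** Quotients imply soundness by Theorem A.

For the converse, let $a,b$ be subobjects of the same object. Frobenius and Lemma 1 give
$$T(b)\times T(a)\cong\Sigma_aa^*T(b)\cong\Sigma_aT(a^{-1}b)\cong T(a\cap b).$$
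The projections must be the unique maps of Lemma 1(2). Taking $a=b$ shows that $T(a)$ is subterminal, so equality is proof-irrelevant. Since $\ker\langle f_1,f_2\rangle=\ker f_1\cap\ker f_2$, formula (5) gives
$$D_R\langle f_1,f_2\rangle\cong D_R(f_1)\times D_R(f_2).$$
That is, $\mathrm{Eq}$ preserves binary products. If all liftings are sound, then $U$ is continuous by Theorem B(3). Lemma 3 now gives quotients.

It remains to show that Frobenius is needed. Let $\mathcal A$ be a complete category with coproducts whose initial object $0$ is not subterminal. Examples are $\mathbf{Set}^{\mathrm{op}}$ and the category of rings. The families fibration $\mathrm{Fam}(\mathcal A)\to\mathbf{Set}$ is a logic with complete fibres $\mathcal A^W$. In it, $T(A)_w$ is $1$ for $w\in A$ and $0$ otherwise.

For a descending chain $(A_\alpha)$, the diagram $T(A_\alpha)_w$ is constantly $1$ if $w\in\bigcap A_\alpha$, and is eventually constantly $0$ otherwise. So Lemma 2(c) holds. By Theorem B(1), all rules are sound, indexed or not.

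Suppose $\mathrm{Eq}$ had a left adjoint. It would preserve the product $2\times2$. For every relation $R$ on $2$, the diagonal map
$$D_R(\mathrm{id}_2)\cong D_R(\delta_2)\cong D_R(\mathrm{id}_2)\times D_R(\mathrm{id}_2)$$
would then be bijective, so $D_R(\mathrm{id}_2)$ would have at most one element. But if $R$ is constant with value $C$, then $D_R(\mathrm{id}_2)\cong\mathcal A(C,0)^2$, which has more than one element for suitable $C$. ∎

For $\mathcal A=\mathbf{Set}^{\mathrm{op}}$ the total category is the category of containers. A morphism $R\to\mathrm{Eq}\,Y$ over $f$ chooses an element of $R(x,x')$ for each pair with $fx\ne fx'$. Coinduction in this logic thus produces canonical witnesses that two states behave differently. The logic satisfies every hypothesis of [5, Theorem 3.10] except the existence of quotients. So Theorems A and B(1) are strict extensions even among the logics considered there.

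## 6. One functor at a time

In this section $U$ is a logic over $\mathbf{Set}$ with complete fibres and proof-irrelevant equality. Write $\kappa=\kappa(U)$. By Lemma 1(2), the relation $P\vdash A$ is upward closed in $A$.

We first check that $\operatorname{rk}F$ is defined. The $z_\alpha$ are the iterates from the top of the monotone map $q\mapsto[Fq\circ\zeta]$ on $\mathrm{Quo}(Z)$, so they reach a fixed point. If $q\le[Fq\circ\zeta]$, then $Fq\circ\zeta=y\circ q$ for some $y$. So $q$ is a coalgebra morphism out of a final coalgebra, and is therefore split monic. Thus:
$$\text{if }{\sim_\alpha}\subseteq{\sim_{\alpha+1}},\text{ then }{\sim_\alpha}\text{ is equality.}\tag{10}$$

The key point is that a single failure of the form (2) propagates to every chain of the same length.

**Lemma 6.** *Suppose $\kappa<\infty$. Let $(B_\alpha)_{\alpha<\kappa}$ be a descending chain of subsets of a set $V$ with nonempty intersection. Put $R=\prod_{\alpha<\kappa}T(B_\alpha)$ in $\mathcal E_V$. Then $R\vdash C$ if and only if $C$ contains some $B_\alpha$.*

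*Proof.* The projections give the "if" direction.

Suppose that $R\vdash C$ but $C$ contains no $B_\alpha$. Choose $b_\alpha\in B_\alpha\setminus C$ for $\alpha<\kappa$, and choose $b_\kappa\in\bigcap B_\alpha$. Take $W$, $P$ and $(A_\alpha)$ as in (2). For $w\in W$, let $\alpha(w)$ be the least $\alpha$ with $w\notin A_\alpha$, or $\kappa$ if there is none. Define $e:W\to V$ by $e(w)=b_{\alpha(w)}$.

If $w\in A_\beta$, then $\alpha(w)>\beta$, so $e(w)\in B_\beta$. Hence $P\vdash e^{-1}B_\beta$ for all $\beta<\kappa$. Since $e^*$ preserves products, we obtain vertical morphisms
$$P\to\textstyle\prod_\beta T(e^{-1}B_\beta)\cong e^*R\to e^*T(C)\cong T(e^{-1}C).$$
But $e^{-1}C\subseteq\bigcap A_\alpha$, which contradicts (2). ∎

**Proof of Theorem D.** By Theorem B(2), it suffices to consider $\check F$.

In $\mathrm{Rel}(U/I)$, a relation $R$ on $X$ is a predicate on $X\times_IX$. The set $D_R(f)$ has at most one element, and has one exactly when $R\vdash\ker f$. By Proposition 4, $R$ therefore carries an $\check F$-coalgebra structure over $c:X\to FX$ if and only if
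$$R\vdash\ker f\ \Longrightarrow\ R\vdash\ker(Ff\circ c)\qquad\text{for all }f:X\to Y.\tag{11}$$
This coalgebra has at most one morphism to $\widetilde E(Z,\zeta)$. It has one exactly when $R\vdash\ker u$, where $u:X\to Z$ is the final map.

*Suppose $\operatorname{rk}F<\kappa$,* and assume (11). We show by induction that $R\vdash\ker(z_\alpha u)$ for all $\alpha\le\operatorname{rk}F$.

- For $\alpha=0$, the kernel is all of $X\times_IX$.
- At a successor, apply (11). The map $F(z_\alpha u)\circ c=Fz_\alpha\circ\zeta\circ u$ has the same kernel as $z_{\alpha+1}u$.
- At a limit $\alpha$, use $\alpha<\kappa$ and the minimality of $\kappa$.

At $\alpha=\operatorname{rk}F$ we obtain $R\vdash\ker u$. So $\check F$ is sound.

*Suppose $\operatorname{rk}F\ge\kappa$.* Then $Z$ is nonempty, so Lemma 6 applies to $R=\prod_{\alpha<\kappa}T(\sim_\alpha)$ on $Z\times_IZ$. It shows that $R\vdash\ker f$ exactly when $f$ factors through some $z_\alpha$ with $\alpha<\kappa$. In that case $Ff\circ\zeta$ factors through $z_{\alpha+1}$. Hence (11) holds with $c=\zeta$. The final map is now $\mathrm{id}_Z$, which factors through no $z_\alpha$ with $\alpha<\kappa$. So $\check F$ is not sound.

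Finally, let $\mu$ be any infinite regular cardinal. Let $X^*$ be the set of sequences $\mu\to X$ modulo eventual equality. The functor $X\mapsto X^*$ is a filtered colimit of representables, so it preserves finite limits. Change of base of the subset fibration along it gives a Frobenius logic $U_\mu$. Its fibres are the complete Boolean algebras $\mathcal P(X^*)$, and $T(A)=A^*$.

By regularity, $A\mapsto A^*$ preserves intersections of fewer than $\mu$ subsets. On the other hand, the class of $\mathrm{id}_\mu$ lies in $[\alpha,\mu)^*$ for every $\alpha<\mu$, while $\bigcap_\alpha[\alpha,\mu)=\emptyset$. So $\kappa(U_\mu)=\mu$. ∎

**Corollary 7.** *Let $U$ be as in Theorem D and let $\lambda$ be an infinite regular cardinal. The following are equivalent.*

1. *$\lambda<\kappa(U)$.*
2. *Every lifting of every $\lambda$-accessible endofunctor of $\mathbf{Set}$ is sound.*
3. *The terminal lifting of $\mathcal P_{<\lambda}$, the functor of subsets of size less than $\lambda$, is sound.*

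*Proof.* The functor $\mathcal P_{<\lambda}$ is $\lambda$-accessible. By Theorems B(2) and D, it suffices to show that $\lambda$-accessible functors have rank at most $\lambda$ and that $\mathcal P_{<\lambda}$ has rank at least $\lambda$. These bounds are familiar from the theory of final sequences (compare [14]); we include proofs.

Let $F$ be $\lambda$-accessible and let $x\sim_\lambda y$. The elements $Fz_\lambda(\zeta x)$ and $Fz_\lambda(\zeta y)$ come from elements $s,s'\in FA$, for some nonempty $A\subseteq Z/{\sim_\lambda}$ of size less than $\lambda$. By regularity, $A\to Z/{\sim_\alpha}$ is injective for some $\alpha<\lambda$. It is then split monic, so $F$ sends it to an injection. This injection identifies $s$ and $s'$, because $x\sim_{\alpha+1}y$. Hence $s=s'$ and $x\sim_{\lambda+1}y$. By (10), $\operatorname{rk}F\le\lambda$.

For $F=\mathcal P_{<\lambda}$, let $u:\lambda\to Z$ be the final map of the coalgebra $\beta\mapsto\{\xi:\xi<\beta\}$. It is injective. Otherwise, take the least $\beta$ with $u\beta=u\beta'$ for some $\beta'>\beta$. Then $u\beta\in\zeta(u\beta')=\zeta(u\beta)$, so $u\beta=u\xi$ for some $\xi<\beta$, contradicting minimality.

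By induction on $\alpha<\lambda$, all the $u\beta$ with $\beta\ge\alpha$ are $\sim_\alpha$-equivalent. The zero and limit cases are immediate. For the successor case, if $\beta\ge\alpha+1$, then $Fz_\alpha(\zeta u\beta)=\{z_\alpha u\xi:\xi\le\alpha\}$, which does not depend on $\beta$. So no $\sim_\alpha$ with $\alpha<\lambda$ is equality. ∎

In particular, the finite powerset functor, the main example of [5, §3], is a complete test for all finitary set functors. In the logic $U_\mu$, all liftings of $\lambda$-accessible functors are sound exactly when $\lambda<\mu$. So the resulting hierarchy of coinduction principles is strict at every regular cardinal.
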